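# An elementary proof of the real analytic Dolbeault isomorphism in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon proved that real analytic $\bar\partial$-cohomology computes the sheaf cohomology of holomorphic Banach bundles over open subsets of a Banach space with an unconditional basis. We give a short direct proof, valid in every separable Banach space with the bounded approximation property. The Cousin problem is solved by one explicit recursion. No Stein theory is used, in finite or infinite dimensions.

## 1. Introduction

We consider Banach spaces $X$ with the following property.

> **(A)** There are bounded finite rank operators $\pi_n:X\to X$ such that $\pi_nx\to x$ for every $x\in X$.

These are the separable spaces with the bounded approximation property. They include all spaces with a Schauder basis.

**Theorem 1.** *Let $X$ be a complex Banach space satisfying (A), $\Omega\subset X$ an open set, and $E\to\Omega$ a holomorphic Banach bundle. Let $\mathcal A_{0,q}$ be the sheaf of real analytic $E$-valued $(0,q)$-forms, with $\mathcal A_{0,-1}=0$. Then for all $q\ge0$,*
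$$
H^q(\Omega,\mathcal O^E)\cong
\frac{\ker\big(\bar\partial:\Gamma(\Omega,\mathcal A_{0,q})\to\Gamma(\Omega,\mathcal A_{0,q+1})\big)}
{\bar\partial\,\Gamma(\Omega,\mathcal A_{0,q-1})}.
$$

**Theorem 2.** *Let $X$ be a real Banach space satisfying (A), $\Omega\subset X$ an open set, and $\mathcal A^F$ the sheaf of real analytic sections of a real analytic Banach bundle $F\to\Omega$. Then $H^q(\Omega,\mathcal A^F)=0$ for $q\ge1$. The same holds for the sheaves of real analytic $F$-valued $r$-forms.*

### Previous results

For finite dimensional spaces and bundles these theorems follow from the work of Cartan [C] and Grauert [G]. Simon [S, Theorems 1.1, 1.2, 6.3, 6.5] proved them for spaces with an unconditional basis, and more generally for spaces with a Schauder basis that satisfy a Runge approximation hypothesis.

His proof has two substantial parts. First he constructs pseudoconvex neighborhoods of $\Omega$ in the complexification. This requires a real version of Lempert's domination theorem [L3], together with Lempert's approximation theorem [L2]. Then he applies Lempert's vanishing theorem for holomorphic Banach bundles [L4].

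That is the only proof I have found. Patyi and Simon [PS] extend the results to split submanifolds by reducing to [S]. Patyi [P], building on [LP], later removed the Runge hypothesis from the holomorphic vanishing theorem.

### What is new

The proof below dispenses with both parts, and needs neither a basis nor a Runge hypothesis. Beyond basic functional analysis and sheaf theory, it uses only Cauchy's estimates, the two-constants theorem in one variable, and Stokes' theorem. Simon's theorem on pseudoconvex neighborhoods is no longer needed, but the appendix proves it in a few lines for every separable space.

Here is the idea. A Cousin problem asks for maps $u_i$ with $u_i=A_{ij}u_j$, where $(A_{ij})$ is a cocycle of affine maps. Given a partition of unity $(\chi_j)$, the operation
$$
(u_i)\longmapsto\Big(\sum_j\chi_j\,A_{ij}u_j\Big)
$$
sends any family to a solution, and it fixes solutions. We replace $\chi_j$ and $A_{ij}$ by entire functions that have the required properties up to errors $e^{-ck}$, and apply the operation successively for $k=1,2,4,\dots$. The iterates converge so fast that the limit is analytic.

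Several ingredients are classical. Lemma 3 is Bernstein's criterion for analyticity. Gaussian cutoffs go back to Weierstrass and Whitney, and were used in Banach spaces by Kurzweil. Lemma 6 is a form of the Cauchy–Fantappiè–Leray formula. The splitting $x=\pi_nx+(x-\pi_nx)$ underlies Lempert's ball bundles [L3]. The reduction to $H^1$ by flabbiness is familiar from hyperfunction theory.

### Conventions

In Sections 2–5, $X\neq0$ is a real Banach space satisfying (A), and $B(a,r)$ is an open ball in $X$. The complexification $Z=X+iX$ has the norm $\|z\|=\sup_\theta\|\operatorname{Re}(e^{i\theta}z)\|$. Real operators and functionals extend to $Z$ with the same norm. By uniform boundedness we fix $K\ge1$ with $\|\pi_n\|\le K$ and $\|I-\pi_n\|\le K$ for all $n$.

A map from an open subset of $X$ to a complex Banach space is real analytic if it is locally the restriction of a holomorphic map on an open subset of $Z$.

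We regard forms and transition functions as analytic maps into Banach spaces of multilinear maps. This agrees with requiring joint analyticity of $\phi(x;\xi_1,\dots,\xi_r)$, as in [S]. Indeed, extend $\phi$ holomorphically near $(x_0;0,\dots,0)$. The mixed derivative $D_{\xi_1}\cdots D_{\xi_r}\phi$ at $\xi=0$ is then a holomorphic extension of $x\mapsto\phi(x;\cdot)$.

## 2. Sequences

**The index $k$ always runs through the powers of two, $1,2,4,\dots$.** Put $\omega(z)=1+\|z\|^2$. We call a sequence $f=(f_k)$ of maps from $X$ to a complex Banach space

* *admissible, of type $C\ge0$*, if the $f_k$ extend to entire maps on $Z$ with $\|f_k\|\le e^{Ck\omega}$ for all $k$;
* *tame*, if for every $x\in X$ and $\varepsilon>0$ there is a neighborhood of $x$ in $X$ on which $\|f_k\|\le e^{\varepsilon k}$ for all large $k$;
* *negligible at $x\in X$*, if there are $c>0$ and a neighborhood of $x$ in $X$ on which $\|f_k\|\le e^{-ck}$ for all large $k$.

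Operations on sequences are termwise, and a single map is regarded as a constant sequence. We write $f\equiv g$ at $x$ if $f-g$ is negligible at $x$. For this the maps need only be defined near $x$. It is an open condition on $x$.

Finite sums and products of admissible sequences are admissible. Finite sums of negligible sequences are negligible. So is the product of a negligible sequence with a tame sequence or with a locally bounded map. All three notions are compatible with translations and dilations of $X$.

Define the shift $S$ by $(Sf)_k=f_{k/2}$, with $(Sf)_1=0$. It preserves tameness and negligibility, and it halves the type. If $f\equiv g$ at $x$ and $g$ is a constant sequence, then also $Sf\equiv g$ at $x$.

Given countably many admissible sequences $f_1,f_2,\dots$, we can apply a suitable power of $S$ to each and arrange that
$$
f_j\text{ has type }2^{-j},\qquad f_{j,k}=0\quad\text{for }k<j. \tag{1}
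$$
We call this *delaying* the family. If every $f_j$ is tame, then after delaying $\sup_j\|f_j\|$ is tame. Indeed, on a bounded set (1) gives $\|f_{j,k}\|\le e^{\varepsilon k}$ for all $k$, except for finitely many $j$.

**Lemma 3.** *If $f$ is admissible and $f\equiv Sf$ at $x$, then $f_k$ converges uniformly on a neighborhood of $x$ in $Z$. In particular, the limit is real analytic near $x$.*

*Proof.* Let $d=f-Sf$. There are $r,c,C>0$ such that, for large $k$, we have $\|d_k\|\le e^{Ck}$ on $\{z\in Z:\|z-x\|\le2r\}$ and $\|d_k\|\le e^{-ck}$ at the real points of this ball.

Let $0<\delta<1$, and let $z=x+a+ib$ with $a,b\in X$ and $\|z-x\|<\delta r$. Apply the two-constants theorem to $t\mapsto d_k(x+a+tb/\delta)$ on the upper half of the unit disc. At $t=i\delta$ it gives
$$
\|d_k(z)\|\le e^{k(C\eta-c(1-\eta))},
$$
where $\eta=\frac4\pi\arctan\delta$ is the harmonic measure of the semicircle. For small $\delta$ this bound is at most $e^{-ck/2}$, which is summable. ∎

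## 3. Approximate partitions of unity

A *cutoff* is an admissible scalar sequence whose values on $X$ lie in $[0,1]$. For $t\in\mathbb C=\mathbb R^2$, put
$$
h_k(t)=\frac k\pi\int_{|s|\le1/2}e^{-k|t-s|^2}\,ds_1\,ds_2 .
$$
The normalized Gaussian has mass $e^{-k\rho^2}$ outside the disc of radius $\rho$ about its center. Hence $0\le h_k\le1$ and
$$
\big|h_k(t)-\mathbf 1_{\{|t|\le1/2\}}\big|\le e^{-k(|t|-1/2)^2}. \tag{2}
$$
Since $\log|t|\le|t|-1\le(|t|-\frac12)^2$ for $|t|\ge1$, we also have
$$
|t|^m\,h_k(t)\le1\qquad(t\in\mathbb C,\ 0\le m\le k). \tag{3}
$$

For a bounded real linear map $\ell:X\to\mathbb C$, let $[\ell]$ denote the sequence $(h_k\circ\ell)$. The quadratic polynomial $x\mapsto|\ell(x)-s|^2$ has a holomorphic extension whose real part at $x+iy$ is $|\ell(x)-s|^2-|\ell(y)|^2$. So $[\ell]_k$ extends to an entire function with
$$
\big|[\ell]_k(z)\big|\le e^{k\|\ell\|^2\|z\|^2}. \tag{4}
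$$
Thus $[\ell]$ is a cutoff. By (2), $[\ell]\equiv1$ where $|\ell|<\frac12$, and $[\ell]\equiv0$ where $|\ell|>\frac12$.

**Lemma 4.** *Given cutoffs $\theta_1,\theta_2,\dots$, there are cutoffs $\chi_1,\chi_2,\dots$ with the following properties.*

(a) *We have $\chi_{j,k}=0$ for $k<j$, $\ \sum_j\chi_j\le1$ on $X$, and $\sum_j|\chi_{j,k}|\le e^{2k\omega}$ on $Z$.*

(b) *Suppose $\theta_N\equiv1$ at $x$. Let $J\subset\{1,\dots,N\}$ be such that $\theta_j\equiv0$ at $x$ for all $j\le N$ outside $J$. Then $\sum_{j\in J}\chi_j\equiv1$ at $x$.*

*Proof.* Delay the $\theta_j$, which preserves the hypotheses of (b). Put $\chi_j=\theta_j\prod_{i<j}(1-\theta_i)$. By (1),
$$
\sum_j|\chi_{j,k}|\le\prod_{j\le k}(1+|\theta_{j,k}|)\le2^ke^{k\omega}\le e^{2k\omega}.
$$
On $X$ we have $0\le\chi_j\le\theta_j$ and, for every $N$,
$$
0\le1-\sum_{j\le N}\chi_j=\prod_{j\le N}(1-\theta_j)\le1-\theta_N .
$$
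The remaining assertions follow. ∎

**Lemma 5.** *There is a cutoff $\theta$ such that $\theta\equiv1$ at every $x$ with $\|x\|<1$, and $\theta\equiv0$ at every $x$ with $\|x\|>2$.*

*Proof.* Since $X$ is separable, there are real functionals $\lambda_j$ with $\|x\|=\sup_j|\lambda_j(x)|$ for all $x$. Apply Lemma 4 to the cutoffs $1-[\lambda_j/4]$, and set
$$
\beta=\sum_j\chi_j\cdot\big(1-[\lambda_j/2]\big).
$$
This is a cutoff by (4) and Lemma 4(a).

If $\|x\|<1$, then by (2) the sequences $1-[\lambda_j/2]$ are negligible at $x$, uniformly in $j$. So $\beta\equiv0$ at $x$.

If $\|x\|>2$, choose $N$ with $|\lambda_N(x)|>2$, and let $J=\{j\le N:|\lambda_j(x)|\ge2\}$. Then at $x$,
$$
1\ge\beta\ge\sum_{j\in J}\chi_j\cdot\big(1-[\lambda_j/2]\big)\equiv\sum_{j\in J}\chi_j\equiv1 .
$$
Take $\theta=1-\beta$. ∎

## 4. Tame approximation of analytic germs

Taylor polynomials approximate a germ exponentially well, but they need not be tame. We will write them in terms of powers of linear forms, and damp each power using (3). In the next lemma it matters that the bound on $\|\ell\|$ does not depend on the dimension.

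**Lemma 6.** *Let $V$ be a complex normed space of finite dimension $d\ge1$. There is a finite complex measure $\mu$ on $\{(\zeta,\ell)\in V\times V^*:\|\zeta\|\le1,\ \|\ell\|\le2\}$ such that*
$$
P(w)=\binom{m+d-1}{m}\int P(\zeta)\,\ell(w)^m\,d\mu(\zeta,\ell)\qquad(w\in V) \tag{5}
$$
*for every $m\ge0$ and every $m$-homogeneous polynomial $P$ on $V$ with values in a complex Banach space.*

*Proof.* Identify $V$ and $V^*$ with $\mathbb C^d$ using dual bases. It suffices to treat monomials $P(\zeta)=\zeta^\alpha$ with $|\alpha|=m$. Let $\sigma$ be normalized surface measure on the Euclidean unit sphere $\Sigma$. The monomials are orthogonal in $L^2(\sigma)$, and
$$
\int_\Sigma|\zeta^\alpha|^2\,d\sigma=\frac{(d-1)!\,\alpha!}{(m+d-1)!}
$$
(see [R, §1.4]). So (5) holds if we put $\ell=\bar\zeta$ and integrate against $\sigma$.

On the complex hypersurface $Q=\{(\zeta,\ell):\ell(\zeta)=1\}$, consider the form
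$$
\nu=c_d\sum_j(-1)^{j-1}\ell_j\,d\ell_1\wedge\dots\wedge\widehat{d\ell_j}\wedge\dots\wedge d\ell_d\wedge d\zeta_1\wedge\dots\wedge d\zeta_d .
$$
Its pullback to $\Sigma$ by $\zeta\mapsto(\zeta,\bar\zeta)$ is unitarily invariant and nonzero, so it equals $\sigma$ for a suitable constant $c_d$.

The form $P(\zeta)\ell(w)^m\nu$ is holomorphic of top degree on $Q$, hence closed. Any two smooth sections $\zeta\mapsto(\zeta,\ell_\zeta)$ of $Q$ over $\Sigma$ are linearly homotopic. By Stokes' theorem, (5) therefore holds when we integrate against $\nu$ over any such section.

There is a smooth section with $\|\ell_\zeta\|\,\|\zeta\|\le2$. Near $\zeta_0$ take $\ell_\zeta=\lambda/\lambda(\zeta)$, where $\lambda$ is a norming functional for $\zeta_0$, and patch these with a smooth partition of unity on $\Sigma$. Finally, push the resulting measure on $\Sigma$ forward by $\zeta\mapsto(\zeta/\|\zeta\|,\|\zeta\|\ell_\zeta)$. This rescaling does not change $P(\zeta)\ell(w)^m$. ∎

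**Lemma 7.** *Let $f$ be real analytic near $a\in X$, with values in a complex Banach space. There is an admissible tame sequence $\Phi$ with $\Phi\equiv f$ at $a$.*

*Proof.* After translating and rescaling, we may assume that $a=0$ and that $f$ is holomorphic with $\|f\|\le1$ on $\{z\in Z:\|z\|<2\}$. For $\|w\|,\|y\|<1$, expand
$$
f(w+y)=\sum_{m,p\ge0}P_{mp}(w,y),
$$
where $P_{mp}$ is a polynomial on $Z\times Z$, homogeneous of degree $m$ in $w$ and of degree $p$ in $y$. Cauchy's estimates for $(s,t)\mapsto f(sw+ty)$ give
$$
\|P_{mp}(w,y)\|\le\|w\|^m\|y\|^p. \tag{6}
$$

We may assume that every $\pi_n$ is nonzero. Let $d_n=\dim\pi_nZ$, and let $\mu_n$ be the measure of Lemma 6 for $\pi_nZ$, with total variation $\|\mu_n\|$. For fixed $n$, the quantity
$$
M_{n,k}=\|\mu_n\|\sum_{m+p\le k}\binom{m+d_n-1}{m}
$$
grows polynomially in $k$. So we can let $n=n(k)\to\infty$ slowly enough that $M_{n(k),k}\le e^{o(k)}$. With this $n$, define
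$$
\Phi_k(x)=\sum_{m+p\le k}\binom{m+d_n-1}{m}\int P_{mp}(\zeta,x-\pi_nx)\;\ell(\pi_nx)^m\;h_k\big(\ell(\pi_nx)\big)\,d\mu_n(\zeta,\ell).
$$

*$\Phi$ is admissible.* By (4) and (6), each integrand extends to an entire map of norm at most $(1+2K\|z\|)^ke^{4K^2k\|z\|^2}$. The extension is jointly continuous in $(z,\zeta,\ell)$.

*$\Phi$ is tame.* Fix $x_0\in X$. For large $k$ we have $\|x_0-\pi_nx_0\|\le\frac12$, so $\|x-\pi_nx\|\le1$ throughout $B(x_0,1/(2K))$. On that ball, (3) and (6) give $\|\Phi_k\|\le M_{n,k}\le e^{o(k)}$.

*$\Phi\equiv f$ at $0$.* Let $x\in B(0,1/(8K))$. Then $\|\pi_nx\|$ and $\|x-\pi_nx\|$ are at most $\frac18$, and $|\ell(\pi_nx)|\le\frac14$. By (2), deleting the factor $h_k$ changes $\Phi_k(x)$ by at most $M_{n,k}e^{-k/16}$. By (5), what remains is
$$
\sum_{m+p\le k}P_{mp}(\pi_nx,x-\pi_nx).
$$
By (6), this differs from $f(x)$ by at most $\sum_{s>k}(s+1)8^{-s}$. Both errors are exponentially small. ∎

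## 5. The Cousin problem

**Proposition 8.** *Under the hypotheses of Theorem 2, $H^1(\Omega,\mathcal A^F)=0$.*

*Proof.* Since $\mathcal A^F$ is a direct summand of $\mathcal A^{F\otimes\mathbb C}$, we may assume that the fibers are complex.

Represent a class by a Čech cocycle $(c_{\alpha\beta})$ on a locally finite open cover $(U_\alpha)$, with trivializations $F|_{U_\alpha}\cong U_\alpha\times Y_\alpha$. Let $g_{\alpha\beta}$ be the transition functions, and write $c_{\alpha\beta}$ in the trivialization over $U_\alpha$. The affine maps
$$
A_{\alpha\beta}(x):Y_\beta\to Y_\alpha,\qquad y\mapsto g_{\alpha\beta}(x)y+c_{\alpha\beta}(x),
$$
satisfy $A_{\alpha\beta}A_{\beta\gamma}=A_{\alpha\gamma}$. We must find, after refining the cover, real analytic maps $v_\alpha$ with $v_\alpha=A_{\alpha\beta}v_\beta$.

The continuous affine maps $Ay=gy+c$ form a Banach space with norm $\|A\|=\|g\|+\|c\|$, and $\|Ay\|\le\|A\|\max(1,\|y\|)$. Each $A_{\alpha\beta}$ is a real analytic map into such a space.

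**Step 1: the cover.** Choose sets $D_\alpha\subset U_\alpha$, closed in $\Omega$, that cover $\Omega$. By local finiteness and Lemma 7, each $a\in\Omega$ has a radius $r>0$ with these properties:

* $B(a,5r)$ lies in $U_\alpha$ if $a\in D_\alpha$, and misses $D_\alpha$ otherwise.
* If $a\in D_\alpha\cap D_\beta$, there is an admissible tame sequence that is $\equiv A_{\alpha\beta}$ at every point of $B(a,5r)$.

Since $X$ is separable, a sequence $B_j=B(a_j,r_j)$ of the balls $B(a,r)$ covers $\Omega$. Choose $\alpha_j$ with $a_j\in D_{\alpha_j}$, and write $A_{ij}=A_{\alpha_i\alpha_j}$. Let $B_j^*\subset U_{\alpha_j}$ be the closed ball of radius $2r_j$ about $a_j$.

Suppose $B_i^*$ meets $B_j^*$ and, say, $r_i\le r_j$. Then $a_i\in B(a_j,5r_j)\cap D_{\alpha_i}$, so $a_j\in D_{\alpha_i}\cap D_{\alpha_j}$. The second property at $a_j$ now applies to both $A_{ij}$ and $A_{ji}$.

Hence for all $i,j$ there is an admissible tame sequence $T_{ij}$, with values in the affine maps $Y_{\alpha_j}\to Y_{\alpha_i}$, such that
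$$
T_{ij}\equiv A_{ij}\quad\text{at every point of }B_i^*\cap B_j^* . \tag{7}
$$
(Take $T_{ij}=0$ if the intersection is empty.) Enumerate this countable family and delay it. Then (7) still holds, the sequence
$$
\tau=\max\Big(1,\ \sup_{i,j}\|T_{ij}\|\Big)
$$
is tame, and $\tau_k\le e^{k\omega}$ on $Z$.

Let $\theta$ be as in Lemma 5. Apply Lemma 4 to $\theta_j(x)=\theta((x-a_j)/r_j)$ to obtain cutoffs $\chi_j$.

**Step 2: the recursion.** Starting from $u_{j,1/2}=0$, define entire maps $u_{i,k}:Z\to Y_{\alpha_i}$ by the finite sums
$$
\boxed{\,u_{i,k}=\sum_j\chi_{j,k}\;T_{ij,k}\big(u_{j,k/2}\big).\,} \tag{8}
$$
Put $b_k=\max(1,\sup_i\|u_{i,k}\|)$. Lemma 4(a) gives
$$
b_k\le e^{3k\omega}\,b_{k/2}\ \text{ on }Z,\qquad b_k\le\tau_k\,b_{k/2}\ \text{ on }X.
$$
Note that $1+2+4+\dots+k<2k$. So the first inequality shows that each $u_i$ is admissible, of type $6$. The second gives $b_k\le\tau_1\tau_2\tau_4\cdots\tau_k$. For any $\varepsilon>0$ this product is $O(e^{2\varepsilon k})$ near any given point of $X$, so $b$ is tame.

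**Step 3: convergence.** Fix $x\in\Omega$ and any $N$ with $x\in B_N$. Put $J=\{j\le N:x\in B_j^*\}$. All congruences below are at $x$.

By Lemma 4,
$$
\sum_{j\in J}\chi_j\equiv1,\qquad\text{and hence}\qquad\sum_{j\notin J}\chi_j\equiv0 .
$$
Since $\tau$ and $b$ are tame, the terms with $j\notin J$ in (8) have a negligible sum. For $i,j\in J$, (7) and the tameness of $b$ allow us to replace $T_{ij}$ by $A_{ij}$. Thus
$$
u_i\equiv\sum_{j\in J}\chi_j\,A_{ij}(Su_j)\qquad(i\in J). \tag{9}
$$

Apply $A_{li}$ to (9), where $l\in J$. This map is affine and locally bounded, and the sum of the coefficients is $\equiv1$. So the cocycle identity gives
$$
A_{li}u_i\equiv\sum_{j\in J}\chi_j\,A_{lj}(Su_j)\equiv u_l\qquad(i,l\in J). \tag{10}
$$
Shifting (10) gives $A_{ij}(Su_j)\equiv Su_i$ for $i,j\in J$. Substituting this into (9), we get
$$
u_i\equiv\sum_{j\in J}\chi_j\,Su_i\equiv Su_i\qquad(i\in J). \tag{11}
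$$

If $x\in B_i$, we may take $N=i$. Then (11) and Lemma 3 show that $v_i=\lim_ku_{i,k}$ exists and is real analytic on $B_i$. If $x\in B_i\cap B_j$, we may take $N=\max(i,j)$, and (10) gives $v_i(x)=A_{ij}(x)v_j(x)$. So the cocycle is a coboundary on the refinement $(B_j)$. ∎

## 6. Proofs of the theorems

We use standard facts about sheaf cohomology [B]. Since $\Omega$ is metrizable, Čech cohomology and derived functor cohomology agree.

**Proof of Theorem 2.** Embed $\mathcal A^F$ in a flabby sheaf $\mathcal G$, and put $\mathcal Q=\mathcal G/\mathcal A^F$. Proposition 8 applies to every open $U\subset\Omega$, so $\mathcal G(U)\to\mathcal Q(U)$ is onto. A section of $\mathcal Q$ over $U$ therefore lifts to $\mathcal G$ and then extends to $\Omega$. Thus $\mathcal Q$ is flabby, and
$$
H^q(\Omega,\mathcal A^F)\cong H^{q-1}(\Omega,\mathcal Q)=0\qquad(q\ge2).
$$
The case $q=1$ is Proposition 8. Finally, $F$-valued $r$-forms are the sections of the real analytic Banach bundle whose fiber at $x$ consists of the continuous alternating $r$-linear maps $X^r\to F_x$. ∎

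**Proof of Theorem 1.** Let $\bar X$ be $X$ with the conjugate complex structure. The complexification of the real space underlying $X$ is $X\times\bar X$, with $X$ embedded diagonally. So a real analytic germ has the form $f(x)=\tilde f(x,x)$ for a unique holomorphic germ $\tilde f(z,w)$ on $X\times\bar X$. In particular, holomorphic maps are real analytic, and $E$ is a real analytic bundle.

The sheaf $\mathcal A_{0,q}$ consists of the real analytic sections of the bundle of continuous alternating complex $q$-linear maps $\bar X^q\to E_x$. It is acyclic by Theorem 2.

The complex
$$
0\to\mathcal O^E\to\mathcal A_{0,0}\xrightarrow{\ \bar\partial\ }\mathcal A_{0,1}\xrightarrow{\ \bar\partial\ }\cdots
$$
is exact [L1, Proposition 3.2]. We recall why. In a holomorphic trivialization, the correspondence $f\mapsto\tilde f$ turns $\bar\partial$ into the exterior derivative in $w$. So a $\bar\partial$-closed function is holomorphic. If $q\ge1$ and $f$ is a $\bar\partial$-closed $(0,q)$-form near $0$, then Poincaré's formula
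$$
\tilde u(z,w)=\int_0^1t^{q-1}\tilde f(z,tw)(w,\cdot,\dots,\cdot)\,dt
$$
gives a real analytic solution of $\bar\partial u=f$ near $0$.

An acyclic resolution computes sheaf cohomology, and the theorem follows. ∎

## Appendix: pseudoconvex neighborhoods

The next statement was not used above. It extends [S, Theorems 1.3 and 3.4] to all separable spaces. The use of squares of norming functionals is taken from [S, Theorem 3.1].

**Proposition 9.** *Let $X$ be a separable real Banach space, and let $G$ be an open subset of its complexification $Z$. There is a pseudoconvex open set $P$ with $G\cap X\subset P\subset G$.*

*Proof.* With $\lambda$ ranging over the real functionals on $X$ of norm at most $1$, put
$$
v(z)=\max\Big\{\|\operatorname{Im}z\|-1,\ \sup_\lambda\operatorname{Re}\big[-(1-\lambda(z))^2\big]\Big\}.
$$
This function is plurisubharmonic, and Lipschitz on bounded sets. We have $v\le0$ on $X$ and $v<0$ on $B(0,1)$.

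Also $v(z)\ge0$ when $\|z\|\ge2$. This is clear if $\|\operatorname{Im}z\|\ge1$. Otherwise $\|\operatorname{Re}z\|\ge1$, so some $\lambda$ has $\lambda(\operatorname{Re}z)=1$, and then $v(z)\ge\lambda(\operatorname{Im}z)^2$.

Cover $G\cap X$ by countably many real balls $B(a_j,r_j)$ such that the complex balls of radius $2r_j$ about $a_j$ lie in $G$. Choose $\varepsilon_j>0$ so small that
$$
\varphi(z)=\sum_j\varepsilon_j\,v\big((z-a_j)/r_j\big)
$$
converges uniformly on bounded sets. Then $\varphi$ is continuous and plurisubharmonic on $Z$, negative on $G\cap X$, and nonnegative outside $G$. Take $P=\{\varphi<0\}$. ∎
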